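\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}\newcommand{\mE}{\mathbf{E}}\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}\newcommand{\mH}{\mathbf{H}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mL}{\mathbf{L}}\newcommand{\mP}{\mathbf{P}}\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}\newcommand{\mS}{\mathbf{S}}\newcommand{\mT}{\mathbf{T}}
\newcommand{\mU}{\mathbf{U}}\newcommand{\mV}{\mathbf{V}}\newcommand{\mW}{\mathbf{W}}
\newcommand{\mX}{\mathbf{X}}\newcommand{\mY}{\mathbf{Y}}\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mXi}{\mathbf{\Xi}}\newcommand{\mPi}{\mathbf{\Pi}}
\newcommand{\mLa}{\mathbf{\Lambda}}\newcommand{\mGa}{\mathbf{\Gamma}}
\newcommand{\mPhi}{\mathbf{\Phi}}\newcommand{\mPsi}{\mathbf{\Psi}}
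\newcommand{\mDe}{\mathbf{\Delta}}\newcommand{\mSi}{\mathbf{\Sigma}}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vf}{\mathbf{f}}\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}\newcommand{\calR}{\mathcal{R}}\newcommand{\calB}{\mathcal{B}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\eig}{eig}\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Singular values in the supercritical range]{Singular values of non-central random matrices throughout the supercritical range}
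\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the outlying singular values of an $M\times N$ random matrix with independent entries and a mean of low rank. Bryc and Silverstein did this for distinct singular values of order $n=M+N$, with bounded fourth moments and a remainder $o_P(1)$. Our expansion holds for all supercritical singular values, from order $\sqrt n$ upwards, and for any bounded profile of variances. When the rank is bounded, we need no condition on the gaps, the singular vectors or the ratio $M/N$. If the $p$-th powers of the centered entries are uniformly integrable, $2\le p\le4$, a singular value $\theta\gtrsim n^{2/p}$ is determined up to $o_P(n^{2/p}/\theta)$. In particular, the theorem of Bryc and Silverstein needs only uniformly integrable squares. For isolated singular values and bounded clusters the rank may be as large as $o(\theta)$. For $p=4$ the fluctuation is an explicit sum over self-avoiding paths and loops, and we find its limit law. Examples show that the ranges of the signal and of the rank cannot be enlarged.
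\end{abstract}
\maketitle

\section{Introduction}
It has been known since the work of F\"uredi and Koml\'os \cite{FK} that a non-zero mean produces a large eigenvalue whose fluctuation is, to first order, a linear form in the entries. For rectangular matrices, let $\mD=\mB+\mC$ be $M\times N$, where $\mB$ is deterministic of rank $K$ and $\mC$ has independent centered real entries $X_{i,j}$. Denote by $\la_1\ge\la_2\ge\cdots$ the singular values of $\mD$, and let
$$\mB=\sum_{s=1}^K\rho_s\vf_s\vv_s^*,\qquad\rho_1\ge\dots\ge\rho_K>0,$$
be a singular value decomposition. Bryc and Silverstein \cite[Theorem 1.1]{BS} proved a statement equivalent to
\begin{equation}\label{eq:BS}
\la_r=\rho_r+\vf_r^*\mC\vv_r+\frac{\E\|\mC^*\vf_r\|^2+\E\|\mC\vv_r\|^2}{2\rho_r}+o_P(1).
\end{equation}
They assume that $K$ is fixed, $M/N\to c>0$, the fourth moments are bounded, and the ratios $\rho_s/\sqrt{MN}$ have distinct positive limits. When the entries of $\mD$ are i.i.d., Silverstein \cite{Sil} had shown that the remainder is $O_P(M^{-1/2})$.

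The signal in \eqref{eq:BS} has order $N$, whereas outliers appear already at order $\sqrt N$ \cite{BBP,BGN}. At that scale their fluctuations are well understood when the variances are constant; see \cite{BGN} and, for Wigner matrices, \cite{CDF,RS,KY}. For unequal variances, Bigot and Male \cite{BM} studied the location of the outliers. The closest results on fluctuations that we know of concern symmetric matrices. Fan, Fan, Han and Lv \cite[Theorem 1]{FFHL} obtain the linear term with a remainder of the order of the noise-to-signal ratio. Their entries are bounded or satisfy a Bernstein condition, and their spikes are separated by a fixed ratio and exceed the noise by at least a logarithmic factor. Bhattacharya, Chakrabarty and Hazra \cite{BCH} treat distinct spikes between $\sqrt N(\log N)^\xi$ and $N$, assuming moments of all orders. Geng, Liu and Zou \cite{GLZ} find the fluctuations for spikes of the order of the noise when the entries are Gaussian and the matrix of variances is stochastic; see also \cite{GHLZ}.

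We give one expansion for the whole supercritical range and for arbitrary bounded variances. It allows coinciding singular values and uses between two and four moments, according to the size of the signal. With four moments it also identifies the remainder in \cite{Sil}, which is of the order of the noise-to-signal ratio.

Our notation is as follows. We put $n=M+N$ and let $n\to\infty$. All data, including $K$, $r$ and the laws of the entries, may depend on $n$. The star denotes transposition, without conjugation. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $C,c_0>0$ do not depend on $n$ and may change from line to line.

\begin{assumption}\label{A1}
The entries satisfy $\E X_{i,j}^2\le1$, and $h=h_n$ is such that one of the following holds.
\begin{itemize}
\item[(a)] $h=\sqrt n$, and the variables $X_{i,j}^4$ are uniformly integrable over all $i,j,n$.
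\item[(b)] $h/\sqrt n\to\infty$, $h\le n$, and
\begin{equation}\label{eq:tails}
n^2\max_{i,j}\E\min\Big\{\frac{X_{i,j}^4}{h^4},1\Big\}\to0,\qquad
n\max_{i,j}\E\min\Big\{\frac{X_{i,j}^4}{h^2},\frac{X_{i,j}^2}{h}\Big\}\to0.
\end{equation}
\end{itemize}
\end{assumption}

\begin{remark}\label{R:p}
If $2\le p<4$ and the variables $|X_{i,j}|^p$ are uniformly integrable, then (b) holds with $h=n^{2/p}$. Indeed, both expressions in \eqref{eq:tails} then have the form $\max\E[|X_{i,j}|^p\psi_n(X_{i,j})]$, where $0\le\psi_n\le1$ and $\psi_n\to0$ uniformly on bounded sets. If the fourth moments are bounded, then (b) holds for every $h\le n$ with $h/\sqrt n\to\infty$.
\end{remark}

To describe the centering, introduce the symmetric $n\times n$ matrices
$$\mA=\begin{bmatrix}0&\mB\\\mB^*&0\end{bmatrix},\qquad
\mW=[W_{ab}]=\begin{bmatrix}0&\mC\\\mC^*&0\end{bmatrix},$$
and put $s_{ab}=\E W_{ab}^2$. The edge of the spectrum of the noise is represented by
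\begin{equation}\label{eq:tau}
\tau=\inf_{x\in(0,\infty)^n}\max_a\Big(\frac1{x_a}+\sum_bs_{ab}x_b\Big)\le2\sqrt n.
\end{equation}
For $|z|>\tau$ the quadratic vector equation \cite{AEK}
\begin{equation}\label{eq:QVE}
\frac1{g_a(z)}=z-\sum_bs_{ab}g_b(z),\qquad1\le a\le n,
\end{equation}
has an analytic solution that vanishes at infinity; see Lemma \ref{L:g}. Let $\mG(z)=\diag(g_a(z))$. For real $z>\tau$, the non-zero eigenvalues of $\mG(z)^{1/2}\mA\mG(z)^{1/2}$ are $\pm\beta_s(z)$, where $\beta_1(z)\ge\dots\ge\beta_K(z)>0$. Each $\beta_s$ is continuous and strictly decreasing to $0$. We define $\theta_r$ as the solution in $(\tau,\infty)$ of
\begin{equation}\label{eq:theta}
\beta_r(\theta_r)=1,
\end{equation}
and put $\theta_r=\tau$ if there is none. One always has $\rho_r\le\theta_r\le\rho_r+\tau$.

\begin{assumption}\label{A2}
Write $\theta=\theta_r$. There is a constant $\delta\in(0,1)$ such that
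\begin{itemize}
\item[(i)] $\theta\ge\tau+\delta h$;
\item[(ii)] $K=o(\theta)$, and $J\subset\{1,\dots,K\}$ is an interval of bounded length, containing $r$, such that $|\beta_s(\theta)-1|\ge\delta$ for $s\notin J$.
\end{itemize}
\end{assumption}
If $K$ is bounded, (ii) is automatic with $J=\{1,\dots,K\}$. The only condition on $\mB$ is then (i), which says that $\theta_r$ is supercritical.

We next describe the fluctuation. A \emph{path} of length $l\ge0$ from $a_0$ to $a_l$ is a sequence $\gamma=(a_0,\dots,a_l)$ of distinct indices in $\{1,\dots,n\}$. A \emph{loop} of length $l\ge2$ at $a_0$ is defined in the same way, except that $a_l=a_0$. Put
$$\mY=[Y_{ab}]=\mG^{1/2}\mW\mG^{1/2},\qquad Y_\gamma=Y_{a_0a_1}Y_{a_1a_2}\cdots Y_{a_{l-1}a_l},$$
with one exception: a loop $\gamma=(a,b,a)$ has weight $Y_\gamma=Y_{ab}^2-\E Y_{ab}^2$. For $l\ge2$, let $[\mP_l]_{a,b}$ be the sum of $Y_\gamma$ over the paths (if $a\ne b$) or loops (if $a=b$) of length $l$ from $a$ to $b$. For example, $\mP_2=\mY^2-\E\mY^2$. With $\mT=[\E Y_{ab}^3]$, define
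\begin{equation}\label{eq:Xi}
\mXi=\mY+\mT+\sum_{l\ge2}\mP_l\quad\text{in case (a)},\qquad\qquad\mXi=\mY\quad\text{in case (b)}.
\end{equation}

Evaluate these matrices at $z=\theta$. Let the columns $\vu_s$, $s\in J$, of $\mU_J$ be orthonormal eigenvectors of $\mG^{1/2}\mA\mG^{1/2}$ for the eigenvalues $\beta_s=\beta_s(\theta)$, and let
$$\mS=-\mU_J^*\mG'(\theta)\mG(\theta)^{-1}\mU_J.$$
The eigenvalues of $\mS$ lie in $[1/\theta,C/\theta]$. For a symmetric matrix indexed by $J$, we label the eigenvalues, from largest to smallest, by the elements of $J$, and write $\eig_r$ for the one labeled $r$.

\begin{theorem}\label{T:main}
Under Assumptions \ref{A1} and \ref{A2},
\begin{equation}\label{eq:main}
\la_r=\theta+\eig_r\Big(\mS^{-1/2}\big[\diag(\beta_s-1)_{s\in J}+\mU_J^*\mXi\mU_J\big]\mS^{-1/2}\Big)
+O_P\Big(\frac K\theta\Big)+o_P\Big(\frac h\theta\Big).
\end{equation}
If $J=\{r\}$, then $\mS$ is a scalar and the second term is $\vu_r^*\mXi\vu_r/\mS$.
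\end{theorem}

Both remainders tend to $0$. The linear part $\mY$ contributes $O_P(1)$ to \eqref{eq:main}, and in case (a) the rest of $\mXi$ contributes $O_P(\sqrt n/\theta)$. So the fluctuation is determined by linear forms in the entries, as in \eqref{eq:BS}, whenever $\rho_r/\sqrt n\to\infty$. When $\rho_r$ has order $\sqrt n$, paths of every length contribute, and Theorem \ref{T:CLT} gives their limit law.

For strong signals one can dispense with \eqref{eq:QVE}. Let $\mF_J$ and $\mV_J$ have columns $\vf_s$ and $\vv_s$, $s\in J$, and put
$$\mZ=\tfrac12\big(\mF_J^*\mC\mV_J+\mV_J^*\mC^*\mF_J\big),\qquad
\mSi=\tfrac12\big(\mF_J^*\E(\mC\mC^*)\mF_J+\mV_J^*\E(\mC^*\mC)\mV_J\big).$$

\begin{theorem}\label{T:explicit}
Let Assumption \ref{A1}(b) hold, fix $\delta\in(0,1)$ and write $\rho=\rho_r$. Suppose that $\rho\ge\delta h$, that $K=o(\rho)$, and that $J\ni r$ is an interval of bounded length with $|\rho_s/\rho-1|\ge\delta$ for $s\notin J$. Then
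\begin{equation}\label{eq:explicit}
\la_r=\eig_r\Big(\diag(\rho_s)_{s\in J}+\mZ+\frac1\rho\mSi\Big)
+O_P\Big(\frac K\rho+\frac{n^2}{\rho^3}\Big)+o_P\Big(\frac h\rho\Big).
\end{equation}
\end{theorem}

Take $J=\{r\}$ and $\rho_r$ of order $n$. With $h=n$, Remark \ref{R:p} shows that \eqref{eq:BS} holds if the squares $X_{i,j}^2$ are uniformly integrable and $K=o(n)$. Under the hypotheses of \cite{BS}, we may let $h/\sqrt n\to\infty$ arbitrarily slowly, so the remainder in \eqref{eq:BS} is $O_P(n^{-1/2})$. This order is exact by Proposition \ref{P:rank1}.

\begin{remark}
We do not treat the window $\theta_r-\tau=o(\sqrt n)$. Knowles and Yin \cite{KY} enter it for Wigner matrices, but under Assumption \ref{A1} alone the expansion can fail there; see Section \ref{S:sharp}. For sparse profiles with $\tau=o(\sqrt n)$, which \cite{FFHL,GLZ} allow, this window contains all spikes of the order of the noise. Our results therefore do not contain theirs.
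\end{remark}

The proof rests on an exact identity between the resolvent of $\mW$ and the sum over all paths, Lemma \ref{L:identity}. It is a self-avoiding variant of the classical recursion for non-backtracking walks, whose use for random matrices can be found in \cite{Sodin,BBK}. Sums over self-avoiding walks were used to estimate spikes in \cite{DHS}. Because the error in our identity is quadratic, low moments suffice to control it.

\section{Proofs of Theorems \ref{T:main} and \ref{T:explicit}}
We write $\mR(z)=(z\mI-\mW)^{-1}$, and recall that $\la_r$ is the $r$-th largest eigenvalue of $\mA+\mW$.

\subsection{Singular value criterion}
Reduction to a matrix of size $2K$ is standard; compare \cite{BGN,BS}. We count positive eigenvalues instead of using a determinant, so that multiplicities and the size of $\rho_1/\rho_r$ play no role.

Let $\mLa$ be a positive diagonal matrix. Write $\mLa^{1/2}\mA\mLa^{1/2}=\mU\calB\mU^*$, where $\mU$ has $2K$ orthonormal columns and $\calB=\diag(b_1,\dots,b_K,-b_1,\dots,-b_K)$ with $b_1\ge\dots\ge b_K>0$. Let $\mU_J$ consist of the columns indexed by $J$. For real $z>\|\mW\|$ put
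$$\mE=\mLa^{-1/2}\mR(z)\mLa^{-1/2}-\mI,\qquad\mE_0=\mU^*\mE\mU.$$

\begin{lemma}\label{L:criterion}
We have $\la_r>z$ if and only if $\calB-(\mI+\mE_0)^{-1}$ has at least $r$ positive eigenvalues.

Suppose further that $b_r=1$, that $|b_s-1|\ge\delta$ for $s$ outside an interval $J\ni r$, and that $\|\mE_0\|\le\delta/4$. Then there is a symmetric matrix $\calR$ with $\|\calR\|\le C\|\mU^*\mE\mU_J\|^2$, where $C$ depends only on $\delta$, such that
$$\la_r>z\iff\eig_r\big(\diag(b_s-1)_{s\in J}+\mU_J^*\mE\mU_J+\calR\big)>0.$$
\end{lemma}

\begin{proof}
The matrix $\mA+\mW-z\mI$ is congruent to $\mU\calB\mU^*-(\mI+\mE)^{-1}$. The block of the latter on the orthogonal complement of the range of $\mU$ is negative definite, and its Schur complement is $\calB-(\mI+\mE_0)^{-1}$. Additivity of inertia gives the first claim.

Now write $\calB-(\mI+\mE_0)^{-1}=\calB-\mI+\mE_1$, where
$$\mE_1=(\mI+\mE_0)^{-1}\mE_0=\mE_0-\mE_0(\mI+\mE_0)^{-1}\mE_0,\qquad\|\mE_1\|\le\delta/3.$$
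The block of $\calB-\mI+\mE_1$ on the indices outside $J$ has exactly $\min J-1$ positive eigenvalues, and its inverse has norm at most $3/(2\delta)$. The off-diagonal blocks have norm at most $2\|\mU^*\mE\mU_J\|$. The $J\times J$ block of $\mE_1$ differs from $\mU_J^*\mE\mU_J$ by at most $2\|\mU^*\mE\mU_J\|^2$. A second Schur complement ends the proof.
\end{proof}

\subsection{The functions $g_a$}
From now on $z_0\ge\tau+\delta h$ is a deterministic real sequence, and
$$\DD=\{z\in\mathbb C:|z-z_0|\le(z_0-\tau)/2\}.$$
Since $\tau\le2h$, the radius of $\DD$ is at least $c_0z_0$, and $|z|-\tau\ge c_0z_0$ on $\DD$. Let $\mPi=\mPi(z)$ be the symmetric matrix with entries $|g_a|s_{ab}|g_b|$. The role of this matrix in the stability of \eqref{eq:QVE} is known from \cite{AEK}.

\begin{lemma}\label{L:g}
Equation \eqref{eq:QVE} has an analytic solution on $|z|>\tau$ such that $|g_a(z)|\le g_a(|z|)$ and $|\sum_bs_{ab}g_b(z)|\le\tau$. For real $z>\tau$, the function $zg_a(z)$ is non-increasing and $1/z\le g_a(z)\le1/(z-\tau)$.

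On $\DD$ we have $c_0/z_0\le|g_a|\le C/z_0$, $|g_a'|\le C/z_0^2$ and $|g_a''|\le C/z_0^3$. Moreover, there is $0<\alpha\le\min\{1-c_0,C\sqrt n/z_0\}$ such that on $\DD$
\begin{equation}\label{eq:Pi}
\sum_b[\mPi^l]_{a,b}\le C\alpha^{2l}\quad(l\ge0),\qquad\qquad[\mPi^l]_{a,b}\le C\alpha^{2l-2}z_0^{-2}\quad(l\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Given $t>\tau$, choose $x$ with $1/x_a+\sum_bs_{ab}x_b\le t$ for all $a$. Put $g^{(0)}=0$ and $g_a^{(j+1)}=1/(z-\sum_bs_{ab}g_b^{(j)})$. By induction, for $|z|\ge t$,
$$|g_a^{(j)}(z)|\le g_a^{(j)}(|z|)\le g_a^{(j+1)}(|z|)\le x_a,$$
and $zg_a^{(j)}(z)$ is non-increasing on $[t,\infty)$. By Vitali's theorem the iterates converge on $|z|>t$ to an analytic solution, and $|\sum_bs_{ab}g_b|\le t$. Letting $t\downarrow\tau$ proves the first paragraph. It follows that $1/(|z|+\tau)\le|g_a|\le1/(|z|-\tau)$, and Cauchy's estimates bound the derivatives.

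Since $\mPi(z)\le\mPi(|z|)$ entrywise and $|z|\in\DD$, it is enough to prove \eqref{eq:Pi} for real $z$. The vector $w$ with $w_a=-g_a'/g_a$ satisfies $1/z\le w_a\le C/z$. Differentiating \eqref{eq:QVE} gives $(\mPi w)_a=w_a-g_a\le(1-c_0)w_a$. Also $(\mPi w)_a\le Cnz_0^{-2}w_a$, because the entries of $\mPi$ are at most $Cz_0^{-2}$. Hence $\mPi w\le\alpha^2w$ for a suitable $\alpha$, and iteration gives the first bound. The second follows from the first and the bound on the entries of $\mPi$.
\end{proof}

Multiplication by diagonal contractions does not increase singular values. So $z\beta_s(z)$ is non-increasing and $\rho_s/z\le\beta_s(z)\le\rho_s/(z-\tau)$, which justifies the statements around \eqref{eq:theta}. On $\DD$ we use the analytic square root of $\mG$ that is positive at $z_0$.

\subsection{The event $\Omega_n$}
For $0<t\le\infty$ let $\mW^{[t]}$ have entries $W_{ab}1_{|W_{ab}|\le t}-\E W_{ab}1_{|W_{ab}|\le t}$. Their variances are at most $s_{ab}$. In case (a),
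$$\eta(t):=\sup_{n,a,b}\|W_{ab}-W_{ab}^{[t]}\|_4\to0\quad\text{as }t\to\infty.$$
In both cases put
$$\widetilde\mW=\mW^{[h]},\qquad\mW_0=[\E W_{ab}1_{|W_{ab}|\le h}],\qquad\kappa=1+\max_{a,b}\E\widetilde W_{ab}^4.$$
Assumption \ref{A1} gives $n^2\max\Pr(|W_{ab}|>h)\to0$ and $n\max\E W_{ab}^21_{|W_{ab}|>h}=o(h)$. By the Cauchy--Schwarz inequality, $[\mW_0]_{a,b}^2\le\Pr(|W_{ab}|>h)\,\E W_{ab}^21_{|W_{ab}|>h}$. Therefore
\begin{equation}\label{eq:trunc}
\|\mW_0\|\le\|\mW_0\|_F\to0,\qquad\max_a\sum_b(s_{ab}-\E\widetilde W_{ab}^2)=o(h).
\end{equation}
We also have
\begin{equation}\label{eq:kappa}
\kappa=O(1)\text{ in case (a)},\qquad\kappa=o(h^4/n^2)\text{ in case (b)},\qquad\kappa n=o(h^3)\text{ in both}.
\end{equation}
Let $\Omega_n$ be the event that $\mW=\widetilde\mW+\mW_0$ and $\max\{\|\mW\|,\|\widetilde\mW\|\}\le\tau+\delta h/4$.

\begin{lemma}\label{L:Omega}
$\Pr(\Omega_n)\to1$.
\end{lemma}

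\begin{proof}
With probability tending to $1$ no entry exceeds $h$ in absolute value, and then $\mW=\widetilde\mW+\mW_0$. So it suffices to show that one of the two norms is at most $\tau+o_P(h)$.

Lata\l a's theorem \cite[Theorem 2]{Lat} implies that an $M\times N$ matrix with independent centered entries, of variance at most $\sigma^2$ and fourth moment at most $m_4$, has expected norm at most $C\sqrt n(\sigma+m_4^{1/4})$. In case (b) this gives $\E\|\widetilde\mW\|=o(h)$.

In case (a) it gives $\E\|\mW-\mW^{[t]}\|\le C\eta(t)\sqrt n$, so we need only consider $\mX=\mW^{[t]}$ for fixed $t$. Here we use the sharp matrix concentration inequalities \cite[Corollary 2.7]{BvH} and \cite[Corollary 2.2]{BBvH}, together with Lehner's formula \cite{Leh} for the norm of the associated free model. For a symmetric matrix $\mX$ whose entries on and above the diagonal are independent, centered and bounded by a constant, they give
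$$\|\mX\|\le\inf_{\mLa>0}\big\|\mLa^{-1}+\E(\mX\mLa\mX)\big\|+O_P(n^{1/3}\log n),$$
where the infimum is over positive definite matrices. Restricting it to diagonal matrices shows that it is at most $\tau$.
\end{proof}

\subsection{Path expansion of the resolvent}
Let $z\in\DD$ and $\widetilde\mY=\mG^{1/2}\widetilde\mW\mG^{1/2}$. We keep the matrix $\mG$ of the untruncated model. The weights $\widetilde Y_\gamma$ are defined as before, and a path of length $0$ has weight $1$. Define
\begin{align*}
[\mQ_l]_{a,b}&=\sum_\pi\widetilde Y_\pi,&\mQ&=\sum_{l\ge0}\mQ_l,\\
[\mL_{j,l}]_{a,b}&=\sum_{\gamma,\pi}\widetilde Y_\gamma\widetilde Y_\pi,&\mL&=\sum_{j\ge2,\ l\ge0}\mL_{j,l}.
\end{align*}
Here $\pi$ runs over the paths of length $l$ from $a$ to $b$, and $\gamma$ runs over the loops of length $j$ at $a$ that meet $\pi$ only at $a$. With $\Delta_a=g_a\sum_bs_{ab}g_b$, put
$$[\mH]_{a,b}=\sum_\pi\Big(\Delta_a-\sum_{v\notin\pi}\E\widetilde Y_{av}^2\Big)\widetilde Y_\pi,$$
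where $\pi$ runs over all paths from $a$ to $b$. All of these sums are finite.

\begin{lemma}\label{L:identity}
On $\Omega_n$ the matrix $\widehat\mR=\mG^{-1/2}(z\mI-\widetilde\mW)^{-1}\mG^{-1/2}$ satisfies $\|\widehat\mR\|\le C$ and
\begin{align}
\widehat\mR&=\mQ+\widehat\mR(\mL-\mH)\label{eq:id1}\\
&=\mQ+\mQ(\mL-\mH)+(\mL-\mH)^*\widehat\mR(\mL-\mH).\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The norm bound holds because $|z|-\|\widetilde\mW\|\ge(z_0-\tau)/4$. By \eqref{eq:QVE}, $\widehat\mR^{-1}=\mI+\mDe-\widetilde\mY$, where $\mDe=\diag(\Delta_a)$.

Each term of $[\widetilde\mY\mQ]_{a,b}$ comes from placing $a$ in front of a path that ends at $b$. Since $\widetilde Y_{aa}=0$, we may assume that this path does not start at $a$. If it avoids $a$, we get a path of positive length, and these terms sum to $\mQ-\mI$. If it passes through $a$, we get a loop at $a$ followed by a path $\pi$ that meets the loop only at $a$. These terms sum to $\mL$, except that loops of length two have not been centered. Centering them leaves
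$$\sum_\pi\widetilde Y_\pi\sum_{v\notin\pi}\E\widetilde Y_{av}^2=[\mDe\mQ-\mH]_{a,b}.$$
Thus $\widetilde\mY\mQ=\mQ-\mI+\mL+\mDe\mQ-\mH$. Equivalently, $\widehat\mR^{-1}\mQ=\mI-(\mL-\mH)$, which is \eqref{eq:id1}. Both $\widehat\mR$ and $\mQ$ are symmetric, so also $\widehat\mR=\mQ+(\mL-\mH)^*\widehat\mR$. Substituting this on the right of \eqref{eq:id1} gives \eqref{eq:id2}.
\end{proof}

Below, $\vx$ and $\vy$ are deterministic vectors of bounded length, possibly complex. The estimates are uniform in these vectors and in $z\in\DD$. Every weight above is a product of centered functions of distinct independent entries, one for each edge $\{a,b\}$ that is used. Hence \emph{weights with different sets of edges are orthogonal}.

\begin{lemma}\label{L:L2}
We have
\begin{gather}
\E\|\mQ_l\vy\|^2\le C\alpha^{2l}\quad(l\ge0),\qquad\E|\vx^*\mQ_l\vy|^2\le C\alpha^{2l-2}z_0^{-2}\quad(l\ge1),\label{eq:Q}\\
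\E\|\mL_{j,l}\vy\|^2\le C\kappa n\,\alpha^{2(j+l-2)}z_0^{-4},\qquad\E\|\mH\vy\|^2=o(h^2)z_0^{-4}.\label{eq:L}
\end{gather}
In particular,
\begin{equation}\label{eq:LH}
\E\|(\mL-\mH)\vy\|^2=o(h)z_0^{-2}.
\end{equation}
In case (a), let $\mP_l^{[t]}$ be built from $\mW^{[t]}$, $0<t\le\infty$. Then for $l\ge2$
\begin{equation}\label{eq:P}
\|\vx^*\mP_l^{[t]}\vy\|_2\le C\sqrt l\,\alpha^{l-2}\frac{\sqrt n}{z_0^2},\qquad
\|\vx^*(\mP_l-\mP_l^{[t]})\vy\|_2\le C_l\,\eta(t)\frac{\sqrt n}{z_0^2}.
\end{equation}
The bounds \eqref{eq:P} also hold for the diagonal and off-diagonal parts separately.
\end{lemma}

\begin{proof}
A path is determined by its edges and its starting point. Hence
$$\E\|\mQ_l\vy\|^2\le\sum_{a,b}[\mPi^l]_{a,b}|y_b|^2,\qquad
\E|\vx^*\mQ_l\vy|^2\le2\sum_{a,b}|x_a|^2[\mPi^l]_{a,b}|y_b|^2,$$
and \eqref{eq:Pi} gives \eqref{eq:Q}.

For given $a,j,l$, at most two pairs $(\gamma,\pi)$ have the same edges. The sum of $\E|\widetilde Y_\gamma|^2$ over loops of length $j$ at $a$ is at most $C\kappa nz_0^{-4}$ if $j=2$, and at most $[\mPi^j]_{a,a}\le Cn\alpha^{2j-4}z_0^{-4}$ if $j\ge3$. As $\gamma$ and $\pi$ have no common edge, this gives the bound for $\mL_{j,l}$. By \eqref{eq:trunc}, the coefficient in $\mH$ of a path of length $l$ has modulus at most $C(l+1+o(h))z_0^{-2}$. This gives the bound for $\mH$. Then \eqref{eq:LH} follows from \eqref{eq:kappa} and $z_0\ge\delta h$.

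For \eqref{eq:P}, note that at most $2l$ paths or loops of length $l$ have the same edges. The first bound follows from \eqref{eq:Pi} as above. The differences $Y_\gamma-Y_\gamma^{[t]}$ are again orthogonal for different sets of edges, and telescoping gives $\|Y_\gamma-Y_\gamma^{[t]}\|_2\le C_l\eta(t)z_0^{-l}$. There are at most $n^{l-1}$ terms with given endpoints, and $n\le Cz_0^2$. The second bound follows.
\end{proof}

The next lemma deals with the overlaps in the product $\mQ\mL$. It is the source of the third moments in \eqref{eq:Xi}.

\begin{lemma}\label{L:overlap}
Assume (a), let $z=z_0$, and let $\vx,\vy$ be real. Fix $i,l\ge0$ and $j\ge2$ with $i+l\ge1$. Then
$$\Var(\vx^*\mQ_i\mL_{j,l}\vy)\le C_{i,j,l}\,z_0^{-4}.$$
The expectation of $\mQ_i\mL_{j,l}$ is $[\E\widetilde Y_{ab}^3]$ if $(i,j,l)=(1,2,0)$, and is zero otherwise.
\end{lemma}

\begin{proof}
The terms correspond to walks of $d=i+j+l$ steps, consisting of a path $\pi'$ that ends at some vertex $a$, then a loop $\gamma$ at $a$, then a path $\pi$. Call an edge \emph{shared} if it belongs both to $\pi'$ and to $\gamma\cup\pi$. Apart from the entries of $\vx,\vy$ at the two ends and a deterministic factor $O(z_0^{-d})$, a term is a product of independent factors, one for each edge $e$:
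\begin{itemize}
\item An edge that is not shared has the centered factor $\widetilde W_e$ or $\widetilde W_e^2-\E\widetilde W_e^2$.
\item A shared edge has the factor $\widetilde W_e^2$, unless $j=2$ and $e$ is the edge of $\gamma$. In that case we call $e$ \emph{triple}, and its factor is $\widetilde W_e(\widetilde W_e^2-\E\widetilde W_e^2)$.
\end{itemize}
All factors have bounded means. Their $L^2$ norms are bounded too, except that the triple factor has norm $O(\sqrt n)$, as $|\widetilde W_e|\le2\sqrt n$.

A term has non-zero mean only if every edge is shared. Since $\pi'$ has at most one edge at $a$, this forces $j=2$, $l=0$, and then $i=1$. This proves the claim about the expectation.

To bound the variance, fix the pattern of coincidences among the $d+1$ positions of the walk. There are boundedly many patterns. Split each factor into its mean and its centered part, and expand. In one term of this expansion, call an edge \emph{live} if its centered part was chosen, and call a vertex live if it lies on a live edge. We may assume that some edge is live and that every edge which is not live is shared. Let $\xi$ be the sum of this term over all injective labelings of the vertices of the pattern.

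Suppose that a vertex $v$ occupies $t_v\le2$ end positions and $q_v$ interior positions of the walk, so that $\sum_vq_v=d-1$. Put
$$\nu_v=1_{t_v=0}\ \text{ if $v$ is live},\qquad\nu_v=2-t_v\ \text{ otherwise}.$$
Labelings with different sets of live edges are orthogonal, and a set of live edges determines the labels of the live vertices up to boundedly many choices. Hence, with $a_0,a_d$ denoting the labels of the ends,
$$\E\xi^2\le C\omega^2z_0^{-2d}\sum_{\text{live labels}}\Big(\sum_{\text{other labels}}|x_{a_0}y_{a_d}|\Big)^2\le C\omega^2z_0^{-2d}\prod_vn^{\nu_v},$$
where $\omega^2=n$ if there is a live triple edge, and $\omega^2=1$ otherwise. We used $\sum|x_a|\le C\sqrt n$, the same bound for $\vy$, and $\sum|x_ay_a|\le C$. Since $z_0\ge\delta\sqrt n$, we get
\begin{equation}\label{eq:count}
\E\xi^2\le Cz_0^{-4}\,n\,\omega^2\prod_vn^{\nu_v-q_v}.
\end{equation}

We have $\nu_v\le q_v$ for all $v$. This is clear for live vertices. Any other vertex lies on a shared edge, so it occupies at least two positions. Call $v$ \emph{crowded} if at least three steps of the walk are incident to it, that is, if $t_v+2q_v\ge3$. A live crowded vertex has $\nu_v\le q_v-1$.

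Both endpoints of a live triple edge are live and crowded, so in that case \eqref{eq:count} is $O(z_0^{-4})$. Otherwise one live crowded vertex suffices. The vertex $a$ is crowded because $i+l\ge1$. If it is not live, then the walk has both live and non-live edges. By connectedness, some vertex lies on one edge of each kind. That vertex is live, and it is crowded because the non-live edge is shared.
\end{proof}

We can now state the estimates on the resolvent. Let $\mLa$ be a deterministic diagonal matrix with entries at least $1/z_0$, and put
$$\calE(z)=\mLa^{-1/2}(\mR(z)-\mG(z))\mLa^{-1/2}.$$
Let $\DD'$ be the disc concentric with $\DD$ of half its radius.

\begin{proposition}\label{P:resolvent}
Uniformly over deterministic matrices $\mU$ with $k\ge1$ orthonormal columns and unit vectors $\vy$,
\begin{equation}\label{eq:crude}
\E\Big[1_{\Omega_n}\sup_{z\in\DD'}\big(\|\mU^*\calE(z)\vy\|^2+z_0^2\|\mU^*\calE'(z)\vy\|^2\big)\Big]\le\frac{Ck+o(h)}{z_0^2}.
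\end{equation}
At $z=z_0$, for real deterministic $\vx,\vy$ of bounded length,
\begin{equation}\label{eq:fine}
\vx^*\mG^{-1/2}(\mR-\mG)\mG^{-1/2}\vy=\vx^*\mXi\vy+o_P(h/z_0^2).
\end{equation}
\end{proposition}

\begin{proof}
We work on $\Omega_n$ and write $\widetilde\mR=(z\mI-\widetilde\mW)^{-1}$. We have $\mR-\mG=\mR(\mW+\mG^{-1}-z\mI)\mG$ and $\|\mG^{-1}-z\mI\|\le\tau$. Thus $\|\mR-\mG\|\le Ch/z_0^2$, and the same holds for $\widetilde\mR$. Since $\mR-\widetilde\mR=\mR\mW_0\widetilde\mR$, \eqref{eq:trunc} gives, in norm,
\begin{equation}\label{eq:untrunc}
\mG^{-1/2}(\mR-\mG)\mG^{-1/2}=\widehat\mR-\mI+(\mY-\widetilde\mY)+o(h/z_0^2),\qquad\|\mY-\widetilde\mY\|=o(1/z_0).
\end{equation}
The matrix $\mLa^{-1/2}\mG^{1/2}$ is deterministic and bounded. So \eqref{eq:untrunc}, \eqref{eq:id1}, \eqref{eq:Q} and \eqref{eq:LH} give
$$\E\big[1_{\Omega_n}\|\mU^*\calE(z)\vy\|^2\big]\le(Ck+o(h))z_0^{-2}$$
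for each $z\in\DD$. Cauchy's formula on the boundary of $\DD$ yields \eqref{eq:crude}.

Now let $z=z_0$. By \eqref{eq:id2} and Lemma \ref{L:L2},
$$\vx^*\widehat\mR\vy=\vx^*\mQ\vy+\vx^*\mQ\mL\vy+o_P(h/z_0^2).$$
As $\mQ_0=\mI$ and $\mQ_1=\widetilde\mY$, the left side of \eqref{eq:fine} equals
\begin{equation}\label{eq:almost}
\vx^*\mY\vy+\sum_{l\ge2}\vx^*\mQ_l\vy+\sum_{i,j,l}\vx^*\mQ_i\mL_{j,l}\vy+o_P(h/z_0^2).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:QL}
\E|\vx^*\mQ_i\mL_{j,l}\vy|\le C\sqrt{\kappa n}\,\alpha^{i+j+l-2}z_0^{-2}.
\end{equation}

\emph{Case (a).} Lemma \ref{L:overlap} applies to each term with $i+l\ge1$, and \eqref{eq:QL} allows us to sum by dominated convergence. Together these terms give $\vx^*[\E\widetilde Y_{ab}^3]\vy+o_P(\sqrt n/z_0^2)$. The matrix here differs from $\mT$ by at most $Cn\eta(h)z_0^{-3}=o(\sqrt n/z_0^2)$ in norm. The other terms of the two sums in \eqref{eq:almost} combine into $\mQ_l+\mL_{l,0}=\mP_l^{[h]}$, $l\ge2$. By \eqref{eq:P} we may replace $\sum_l\mP_l^{[h]}$ by $\sum_l\mP_l$.

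\emph{Case (b).} The first sum in \eqref{eq:almost} is $O_P(\sqrt n/z_0^2)$ by \eqref{eq:Q}. By \eqref{eq:QL} and \eqref{eq:kappa}, the terms of the second sum with $i+j+l\ge3$ contribute $O_P(n\sqrt\kappa/z_0^3)=o_P(h^2/z_0^3)$. Both amounts are $o_P(h/z_0^2)$.

There remains the diagonal matrix $\mL_{2,0}$. Put $\epsilon_n=n\max\E\min\{\widetilde W_{ab}^4/h^2,\widetilde W_{ab}^2/h\}$. Since $|\widetilde W_{ab}|\le|W_{ab}|+1$ and $n=o(h^2)$, \eqref{eq:tails} gives $\epsilon_n\to0$. Split $\widetilde W_{ab}^2$ according to whether it exceeds $h$. Estimating the small parts in $L^2$ and the large parts in $L^1$, we obtain
$$\E|[\mL_{2,0}]_{a,a}|=\E\Big|\sum_bg_ag_b(\widetilde W_{ab}^2-\E\widetilde W_{ab}^2)\Big|\le C(\sqrt{\epsilon_n}+\epsilon_n)\frac h{z_0^2}.$$
As $\sum|x_ay_a|\le C$, this completes the proof.
\end{proof}

\subsection{Conclusion of the proofs}
Let $\mU,\mU_J$ be as in Lemma \ref{L:criterion}, with $K=o(z_0)$ and $|J|$ bounded. Summing \eqref{eq:crude} over columns gives, uniformly for $z_0+t\in\DD'$,
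\begin{equation}\label{eq:three}
\begin{gathered}
\|\mU^*\calE(z_0+t)\mU\|=o_P(1),\qquad\|\mU^*\calE(z_0+t)\mU_J\|^2=\frac{O_P(K)+o_P(h)}{z_0^2},\\
\|\mU_J^*(\calE(z_0+t)-\calE(z_0))\mU_J\|=|t|\,\frac{o_P(\sqrt h)}{z_0^2}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $z_0=\theta$ and $\mLa=\mG(\theta)$, so that $b_s=\beta_s$. Consider real $t$ with $|t|\le t_0:=h^{1/4}$. At $z=\theta+t$, the matrix $\mE$ of Lemma \ref{L:criterion} is
$$\mE=\calE(\theta+t)+\mG(\theta+t)\mG(\theta)^{-1}-\mI=\calE(\theta+t)+t\,\mG'(\theta)\mG(\theta)^{-1}+O(t_0^2/\theta^2).$$
By \eqref{eq:three} and \eqref{eq:fine}, with probability tending to $1$ we have, for all such $t$,
$$\la_r>\theta+t\iff\eig_r\big(\diag(\beta_s-1)_{s\in J}+\mU_J^*\mXi\mU_J-t\mS+\calR(t)\big)>0,$$
where $\calR(t)$ is symmetric and
$$\eps:=\theta\sup_{|t|\le t_0}\|\calR(t)\|=O_P(K/\theta)+o_P(h/\theta).$$
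Denote the second term on the right of \eqref{eq:main} by $\ell$. Multiply on both sides by $\mS^{-1/2}$, which preserves inertia, and use $\|\mS^{-1}\|\le\theta$ and Weyl's inequality. For $|t|\le t_0$ we find that $\la_r>\theta+t$ if $t<\ell-\eps$, and $\la_r\le\theta+t$ if $t>\ell+\eps$.

Since $\beta_r=1$, Sylvester's law of inertia gives $\eig_r(\mS^{-1/2}\diag(\beta_s-1)\mS^{-1/2})=0$. Hence $|\ell|\le\theta\|\mU_J^*\mXi\mU_J\|$. This is $O_P(1)$, because $\|\vx^*\mY\vy\|_2\le C/\theta$, while in case (a) we have \eqref{eq:P} and $\|\mT\|\le Cn/\theta^3$. So $|\ell|+\eps<t_0$ with probability tending to $1$, and then $|\la_r-\theta-\ell|\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Since $\tau=o(h)$, after halving $\delta$ we may take $z_0=\rho$. Let $\mLa=\mI/\rho$. Then $b_s=\rho_s/\rho$, and we may take $\mU_J^*=2^{-1/2}[\mF_J^*\ \ \mV_J^*]$. Thus $\mU_J^*\mW\mU_J=\mZ$ and $\mU_J^*\E(\mW^2)\mU_J=\mSi$.

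Let $|t|\le t_0:=h^{1/4}+2n/\rho=o(\rho)$. At $z=\rho+t$, equation \eqref{eq:QVE} reads $\rho g_a-1=(\sum_bs_{ab}g_b-t)g_a$. This first gives $g_a=1/\rho+O(t_0/\rho^2)$, and then
$$\rho\mG(\rho+t)-\mI=\rho^{-2}\E(\mW^2)-\rho^{-1}t\,\mI+O(t_0^2/\rho^2).$$
Also $\rho\mG(\rho)=\mI+O(n/\rho^2)$ and $n/\rho=o(h)$. So \eqref{eq:fine}, applied to the columns of $(\rho\mG(\rho))^{1/2}\mU_J$, gives
$$\mU_J^*\calE(\rho)\mU_J=\rho\,\mU_J^*\mG(\rho)\mW\mG(\rho)\mU_J+o_P(h/\rho^2)=\mZ/\rho+o_P(h/\rho^2).$$
Apply Lemma \ref{L:criterion} with $\mE=\calE(\rho+t)+\rho\mG(\rho+t)-\mI$, and use \eqref{eq:three}. With probability tending to $1$, for all $|t|\le t_0$,
$$\la_r>\rho+t\iff\eig_r\big(\diag(\rho_s-\rho)_{s\in J}+\mZ+\mSi/\rho+\calR(t)\big)>t,$$
where
$$\sup_{|t|\le t_0}\|\calR(t)\|=\frac{O_P(K+t_0^2)+o_P(h)}\rho=O_P\Big(\frac K\rho+\frac{n^2}{\rho^3}\Big)+o_P\Big(\frac h\rho\Big)=o_P(t_0).$$
Without $\calR(t)$, the eigenvalue has absolute value at most $n/\rho+O_P(1)$, which is at most $t_0/2$ with probability tending to $1$. We conclude as in the previous proof.
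\end{proof}

\section{Asymptotic normality of singular values}
We first find the limit law of the terms of \eqref{eq:Xi}. We then return to the three models considered in \cite[Section 3]{BS}.

\subsection{The sum over paths}
Assume (a), and evaluate all matrices at $z_0\ge\tau+\delta\sqrt n$. Write
$$\mXi=\mT+\mY+\mPsi+\mPhi,$$
where $\mPsi$ is the diagonal part of $\mP_2$. Thus $\mY+\mPsi$ is a sum of independent terms, one for each entry of $\mC$. The matrix $\mPhi$ collects the paths and loops that have at least two distinct edges.

Let $\mGa$ be a symmetric matrix, independent of $\mC$, whose entries on and above the diagonal are independent centered normal variables with
$$\Var[\mGa]_{a,b}=[\mPi^2(\mI-\mPi)^{-1}]_{a,b}\quad(a\ne b),\qquad\Var[\mGa]_{a,a}=2[\mPi^3(\mI-\mPi)^{-1}]_{a,a}.$$
We call two tight sequences \emph{asymptotically equal in law} if the L\'evy--Prokhorov distance between their laws tends to $0$.

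\begin{theorem}\label{T:CLT}
Let $\mU$ be deterministic, with a fixed number of orthonormal columns. The triple
$$\Big(z_0\,\mU^*\mY\mU,\ \ \frac{z_0^2}{\sqrt n}\,\mU^*\mPsi\mU,\ \ \frac{z_0^2}{\sqrt n}\,\mU^*\mPhi\mU\Big)$$
is tight, and is asymptotically equal in law to the same triple with $\mGa$ in place of $\mPhi$.
\end{theorem}

No delocalization is assumed, so the first component need not be asymptotically normal. For Wigner matrices this phenomenon was found in \cite{CDF}, and a decomposition into a linear part and an independent Gaussian part appears in \cite{KY}.

\begin{proof}
Tightness follows from \eqref{eq:P}. We first show that the third component is asymptotically normal, with its own covariance, and asymptotically independent of the first two. By \eqref{eq:P} we may assume for this purpose that the entries and the lengths $l$ are bounded. Each coordinate of the triple is then a finite sum of variables
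$$\xi=n^{-(l-1)/2}\sum_\gamma c_\gamma\,x_{a_0}y_{a_l}W_\gamma.$$
Here $\vx,\vy$ are unit vectors, $|c_\gamma|\le C$, the weight $W_\gamma$ is built from $\mW$, and $\gamma=(a_0,\dots,a_l)$ runs either over the paths or over the loops of length $l$. Call $\gamma$ and $\xi$ \emph{short} if $\gamma$ has a single edge, and \emph{long} otherwise.

Expand a joint moment $\E\xi_1\cdots\xi_m$ as a sum over tuples $(\gamma_1,\dots,\gamma_m)$. In a non-zero term, every edge that is used belongs to at least two walks. So a vertex that occupies $t$ end positions and $q$ interior positions in all has $t+q\ge2$. Fix the pattern of coincidences, and assign a factor $n^{-1/2}$ of the normalization to each interior position. Summation over the label of this vertex then contributes at most $n^{(1-t/2)_+-q/2}\le1$. This is at most $n^{-1/2}$ if $q\ge1$ and $t+q\ge3$. Up to an error $O(n^{-1/2})$, we may therefore keep only the \emph{regular} tuples, in which every vertex with an interior position has exactly two positions.

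In a regular tuple, let $v$ be an interior vertex of a long walk $\gamma$. The two edges of $\gamma$ at $v$ are distinct, and both must be covered from the one other position at $v$. That position is therefore interior to another long walk $\gamma'$, with the same two neighbors. The argument repeats at each neighbor that is interior to either walk. Hence $\gamma'$ is $\gamma$ or its reverse. Every edge of $\gamma$ has an interior endpoint, so no third walk uses it. Thus the long walks form pairs, each pair has no edge in common with the other walks, and the expectation factorizes.

Now expand in the same way
$$\E\Big[\prod_{\xi_i\text{ short}}\xi_i\Big]\ \sum_{\text{pairings of the long }\xi_i}\ \prod_{\text{pairs }\{i,j\}}\E\xi_i\xi_j.$$
Again every edge is covered twice, so the irregular tuples contribute $O(n^{-1/2})$. A regular tuple appears for exactly one pairing, with the same value as before. So the joint moments satisfy Wick's formula in the long variables, up to $o(1)$. Each short variable is a linear combination of independent bounded centered variables, with a bounded sum of squared coefficients, and hence is uniformly subgaussian. The method of moments, applied along subsequences, proves our first claim.

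It remains to compute the covariance, now without truncation. Different lengths are uncorrelated, and so are paths and loops. A path is correlated only with itself and its reverse. The same is true of loops with the same base point. For fixed $l$, the sum of $\E Y_\gamma^2$ over the long walks from $a$ to $b$ is
$$[\mPi^l]_{a,b}+O(n^{l-2}z_0^{-2l})=[\mPi^l]_{a,b}+O(z_0^{-4}),$$
where $l\ge2$ if $a\ne b$ and $l\ge3$ if $a=b$. For $a\ne b$ and $l\ge3$, the covariance of $[\mP_l]_{a,a}$ and $[\mP_l]_{b,b}$ is also $O(z_0^{-4})$, since only $O(n^{l-2})$ loops pass through both points. For unit vectors $\sum|x_ay_a|\le1$, so these errors change the covariances of $\mU^*\mPhi\mU$ by $O(z_0^{-4})=o(nz_0^{-4})$ for each $l$. Summing over $l$, with the tails controlled by \eqref{eq:P} and \eqref{eq:Pi}, gives the covariance of $\mU^*\mGa\mU$.
\end{proof}

\begin{proposition}\label{P:normal}
Let Assumptions \ref{A1}(a) and \ref{A2} hold with $J=\{r\}$. Write $\vu=\vu_r=(u_a)$, and suppose that $\max_{a\le M<b}|u_au_b|\to0$. Then $\la_r-\theta_r$ is asymptotically equal in law to a normal variable with mean $\vu^*\mT\vu/\mS$ and variance
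$$\frac1{\mS^2}\sum_{a,b}\Big(2u_a^2u_b^2[\mPi(\mI-\mPi)^{-1}]_{a,b}+4u_a^3u_b\,\E Y_{ab}^3+u_a^4\big(\E Y_{ab}^4-3(\E Y_{ab}^2)^2\big)\Big).$$
\end{proposition}

\begin{proof}
We have
$$\vu^*(\mY+\mPsi)\vu=\sum_{a\le M<b}\big(2u_au_bY_{ab}+(u_a^2+u_b^2)(Y_{ab}^2-\E Y_{ab}^2)\big).$$
After multiplication by $\theta$, the coefficients of $W_{ab}$ and $W_{ab}^2-s_{ab}$ tend to $0$ uniformly and have a bounded sum of squares. These variables have uniformly integrable squares, so Lindeberg's theorem applies. The variance of the displayed sum is
$$\sum_{a,b}\big(2u_a^2u_b^2[\mPi]_{a,b}+4u_a^3u_b\E Y_{ab}^3+u_a^4\Var(Y_{ab}^2)\big)+O(\theta^{-4}).$$
By Theorems \ref{T:main} and \ref{T:CLT}, it remains to add
\begin{equation}\label{eq:varGamma}
\Var(\vu^*\mGa\vu)=2\sum_{a,b}u_a^2u_b^2[\mPi^2(\mI-\mPi)^{-1}]_{a,b}-2\sum_{a,b}u_a^4[\mPi]_{a,b}^2.
\end{equation}
\end{proof}

\subsection{Rank one mean}
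The following covers the model of \cite{Sil} for all supercritical values of the mean.

\begin{proposition}\label{P:rank1}
Let the $X_{i,j}$ have a fixed common law with variance $1$, third moment $m_3$ and finite fourth moment. Let $M/N\to c\in(0,\infty)$ and $\mB=\mu\one_M\one_N^*$ with $\mu=\mu_n>0$. Put
$$\rho=\mu\sqrt{MN},\qquad\phi=\frac{\sqrt{MN}}{\rho^2},\qquad\theta=\frac{\sqrt{(\rho^2+M)(\rho^2+N)}}\rho,\qquad\zeta_n=\frac{\one_M^*\mC\one_N}{\sqrt{MN}}.$$
If $\limsup\phi<1$, then
$$\la_1=\theta+\frac{\rho(1-\phi^2)}\theta\bigg(\zeta_n+m_3\phi+\sqrt{\frac{\phi^2+n/(2\rho^2)}{1-\phi^2}}\ \zeta_n'\bigg),$$
where $(\zeta_n,\zeta_n')$ converges in law to a pair of independent standard normal variables.
\end{proposition}

\begin{proof}
Taking $x_a=M^{-1/2}$ for $a\le M$ and $x_a=N^{-1/2}$ otherwise in \eqref{eq:tau} gives $\tau\le\sqrt M+\sqrt N$. The functions $g_a$ take two values, $g_1$ and $g_n$. With $w=g_1g_n$, equation \eqref{eq:QVE} reads $zg_1=1+Nw$ and $zg_n=1+Mw$. So
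$$z^2=n+1/w+MNw.$$
For $z>\sqrt M+\sqrt N$, $w$ is the smaller root, by continuity from $z=\infty$. Since $\beta_1=\rho\sqrt w$ and $\phi<1$, we get $\theta_1=\theta$. Assumption \ref{A2} holds because $\theta^2-(\sqrt M+\sqrt N)^2=\rho^2(1-\phi)^2$.

At $z=\theta$ we have $\vu_1^*=2^{-1/2}[\vf_1^*\ \ \vv_1^*]$ and
$$\mS=-\frac{w'}{2w}=\frac\theta{\rho^2(1-\phi^2)},\qquad\rho\,\vu_1^*\mY\vu_1=\zeta_n,\qquad\rho\,\vu_1^*\mT\vu_1=m_3\phi,\qquad\rho\,\vu_1^*\mPsi\vu_1=O_P(1/\rho).$$
The sum $2\sum u_a^2u_b^2[\mPi^l]_{a,b}$ equals $\phi^ln/(2MN)$ for even $l\ge2$, and $\phi^l/\sqrt{MN}$ for odd $l$. By \eqref{eq:varGamma},
$$\rho^2\Var(\vu_1^*\mGa\vu_1)=\frac{\phi^2+n/(2\rho^2)}{1-\phi^2}+O(\rho^{-2}).$$
Now apply Theorems \ref{T:main} and \ref{T:CLT}, and absorb the terms that are $o_P(\sqrt n/\rho)$ into $\zeta_n'$.
\end{proof}

For fixed $\mu$, the tight remainder in \cite{Sil} is therefore asymptotically normal:
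$$\sqrt M\Big(\la_1-\rho-\frac{M+N}{2\rho}-\zeta_n\Big)\Rightarrow N\Big(0,\frac{1+c}{2\mu^2}\Big).$$

\subsection{Block matrices with a double singular value}
Let $\mD$ consist of four blocks of size $(M/2)\times(N/2)$, where $M/N\to c\in(0,\infty)$. Suppose that within each block the entries are i.i.d.\ with a fixed law of variance $1$. No higher moment is needed. Suppose that the $2\times2$ matrix of the block means is $\mu>0$ times an orthogonal matrix. This is the case of rank two that is excluded in \cite[Section 3.2]{BS}.

Here $\rho_1=\rho_2=\mu\sqrt{MN}/2$. With $J=\{1,2\}$ we have $\mSi=(n/2)\mI$, and $\mF_J^*\mC\mV_J$ converges in law to a $2\times2$ matrix $\mX$ with independent standard normal entries. Theorem \ref{T:explicit} with $h=n$ shows that $(\la_1-\rho_1,\la_2-\rho_2)$ converges in law to the ordered eigenvalues of
$$\frac1\mu\Big(\sqrt c+\frac1{\sqrt c}\Big)\mI+\frac{\mX+\mX^*}2.$$
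The difference of these eigenvalues is non-negative and not constant, so the limit is not normal.

\subsection{Weakly differentiated populations}
In the genetic model of \cite[Section 3.3]{BS}, the rows are divided into a fixed number of subpopulations whose sizes tend to infinity. The entry for marker $j$ and an individual of subpopulation $s$ is binomial with parameters $2$ and $p_s(j)$. The hypotheses there force the vectors of allelic frequencies to differ by a constant in root mean square. Differences of order $n^{-1/2}$, with comparable numbers of markers and of individuals in each subpopulation, lead instead to $\rho_2=O(\sqrt n)$, while $\rho_1$ typically has order $n$.

Our results allow these two scales at once. The entries are bounded, so (a) holds. Both the rows of $\mB$ and the functions $g_a$, $a\le M$, are constant on subpopulations. Hence so are the first $M$ coordinates of $\vu_r$, and they tend to $0$ uniformly. Proposition \ref{P:normal} thus gives a normal approximation for every $\la_r$ that satisfies Assumption \ref{A2} with $J=\{r\}$, without any regularity condition on the frequencies.

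\section{Sharpness of the assumptions}\label{S:sharp}
First, Assumption \ref{A2}(i) leaves out no singular value that exceeds $\tau$ by a fixed multiple of $h$.

\begin{proposition}
If Assumption \ref{A1} holds and $K=o(h)$, then $\Pr(\la_r>\theta_r+\eps h)\to0$ for every $\eps>0$ and $r\le K$.
\end{proposition}

\begin{proof}
Apply the first part of Lemma \ref{L:criterion} with $z=z_0=\theta_r+\eps h$ and $\mLa=\mG(z_0)$. Monotonicity of $z\beta_r(z)$ gives $b_r\le\theta_r/z_0=1-\eps h/z_0$. By \eqref{eq:crude}, $\E[1_{\Omega_n}\|\mE_0\|_F^2]=o(h^2/z_0^2)$. Since $(\mI+\mE_0)^{-1}\ge(1-\|\mE_0\|)\mI$, the matrix $\calB-(\mI+\mE_0)^{-1}$ has fewer than $r$ positive eigenvalues with probability tending to $1$.
\end{proof}

In the next three examples $M=N$, the entries are symmetrically distributed, and $\epsilon=\epsilon_n\to0$ with $\epsilon\ge1/\log n$.

\subsection*{The size of the signal}
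Let $2\le p\le4$, $h=n^{2/p}$, $K=1$ and $\rho_1=\epsilon^2h$. Let $|X_{i,j}|=\epsilon h$ with probability $1/(\epsilon n^2)$, and $X_{i,j}=0$ otherwise. Then $\E|X_{i,j}|^p=\epsilon^{p-1}\to0$, so the $p$-th powers are uniformly integrable. Also $\tau\le2h\sqrt{\epsilon/n}=o(\rho_1)$, so $\theta_1-\tau\sim\epsilon^2h$. With probability tending to $1$ some entry is non-zero, and then $\la_1\ge\epsilon h-\rho_1$. Hence $\la_1/\theta_1\to\infty$ in probability. The constant $\delta$ in Assumption \ref{A2}(i) therefore cannot be replaced by any sequence tending to $0$.

\subsection*{The remainder $o_P(h/\theta)$}
Let $2\le p<4$ and $h=n^{2/p}$. Let $\mB$ have the single non-zero entry $[\mB]_{1,1}=\rho\ge h$. For $j\ge2$ let $X_{1,j}^2=\epsilon h$ with probability $1/N$, and $X_{1,j}=0$ otherwise. Let all other entries vanish. The $p$-th moments tend to $0$, and $\vu_1^*\mY\vu_1=0$. But $\la_1^2=\rho^2+\epsilon h\xi_n$, where $\xi_n$ converges in law to a Poisson variable of mean $1$. So the remainder in \eqref{eq:main} fluctuates on the scale $\epsilon h/\rho$, with $\epsilon\to0$ as slowly as we please.

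\subsection*{The rank}
Let $\rho=n$, $K/\sqrt n\to\infty$ and $K=o(n)$. Let $\mB=\diag(\rho,\rho/2,\dots,\rho/2,0,\dots,0)$ have rank $K$. Let $X_{1,j}=\pm1$ for $2\le j\le K$, and let all other entries vanish. Then $\la_1$ is the norm of
$$\begin{bmatrix}\rho&\sqrt{K-1}\\0&\rho/2\end{bmatrix},$$
so $\la_1^2=\rho^2+(\frac43+o(1))K$. On the other hand, \eqref{eq:QVE} gives $\theta_1^2=\rho^2+(1+o(1))K$, and $\vu_1^*\mXi\vu_1=0$. Thus the remainder in \eqref{eq:main} is asymptotic to $K/(6\rho)$. The same computation with $K=N$ gives a remainder that does not tend to $0$.

\subsection*{The explicit centering}
In Proposition \ref{P:rank1}, if $\rho/\sqrt n\to\infty$, then
$$\theta=\rho+\frac n{2\rho}-\frac{(M-N)^2}{8\rho^3}+O\Big(\frac{n^3}{\rho^5}\Big).$$
For $c\ne1$ the term $n^2/\rho^3$ in \eqref{eq:explicit} is therefore attained. In this model \eqref{eq:BS} holds if and only if $\rho/n^{2/3}\to\infty$, which is the scale that also appears in \cite{BCH}.

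\end{document}
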